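\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}

\newcommand*{\K}{\mathbb{K}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\V}{\mathbb{V}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\DBS}{\mathcal{D}_{\mathrm{BS}}}
\newcommand*{\HC}{\mathcal{HC}}
\newcommand*{\aff}{\mathrm{aff}}
\newcommand*{\Wf}{W_{\mathrm{f}}}
\newcommand*{\fg}{\mathfrak{g}}
\newcommand*{\fb}{\mathfrak{b}}
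\newcommand*{\fn}{\mathfrak{n}}
\newcommand*{\ft}{\mathfrak{t}}
\newcommand*{\hS}{\widehat{S}}
\newcommand*{\hU}{\widehat{U}}
\newcommand*{\hZ}{\widehat{Z}}
\newcommand*{\ux}{\underline{x}}
\newcommand*{\uy}{\underline{y}}

\title{The Hecke action on $G_1T$-modules via Whittaker coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Abe's theorem that the affine Hecke category acts by wall-crossing functors on the principal block of $G_1T$-modules, for a connected reductive group $G$ in characteristic larger than the Coxeter number.
The same proof gives the action on the principal block of $G$.
The main point is that a nonzero singular vector in a translate of a deformed Verma module has nonzero image in the Whittaker coinvariants.
\end{abstract}

\maketitle

\section{Introduction}
Fix a connected reductive group $G$ over an algebraically closed field $\K$ whose characteristic $p$ exceeds the Coxeter number $h$.
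When $p$ is very large, the characters of the simple $G$-modules are given by Lusztig's formula (see \cite{AJS94}).
Williamson~\cite{Wil17} found that this formula fails for many primes $p>h$.

Riche and Williamson~\cite{RW18} proposed a categorical statement to take its place.
An affine simple reflection $s$ determines a wall-crossing functor $\theta_s$ on the principal block $\Rep_0(G)$, and also an object $B_s$ of the diagrammatic Hecke category $\D$ of Elias-Williamson~\cite{EW16}.
They conjectured that $B_s\mapsto\theta_s$ extends to an action of $\D$, deduced a character formula for tilting modules, and proved the conjecture for $\mathrm{GL}_n$.
Abe~\cite{Abe19} proved the analogue for $G_1T$, where $G_1$ is the Frobenius kernel and $T$ is a maximal torus.
He built a combinatorial category with a Hecke action and compared it with the category of Andersen-Jantzen-Soergel~\cite{AJS94}.
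The conjecture for $G$ was then proved by Bezrukavnikov-Riche~\cite{BR22}, using a localization theory for Harish-Chandra bimodules, and by Ciappara~\cite{Cia23}, using the geometric Satake equivalence and Smith-Treumann theory.

The purpose of this paper is to give a short proof of Abe's theorem.
The case of $G$ needs no extra work, so we include it.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
The category $\D$ acts on $\Rep_0(G_1T)$ and on $\Rep_0(G)$ in such a way that each $B_s$ acts by a functor isomorphic to $\theta_s$.
\end{thm}

The category $\D$ is given by a presentation, so there are two things to do.
\begin{enumerate}
\item The relations must be verified, preferably without writing them down.
\item Each generator must be sent to a natural transformation. For the $2m$-valent vertices there is no evident candidate.
\end{enumerate}
One functor takes care of both.

\subsection{The functor $\kappa$}
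Let $\hS$ be the completion at the origin of the symmetric algebra of $\mathrm{Lie}(T)$.
The functor $\theta_s$ is the tensor product with a completed Harish-Chandra bimodule $\Theta_s$.
For a module $M$ over $\mathrm{Lie}(G)$, let $\V(M)$ be its Whittaker coinvariants with respect to a maximal unipotent subgroup $N^-$.
For a bimodule $P$, the Kostant-Whittaker reduction is $\kappa(P)=\V(P)^{N^-}$.

\begin{thm}[Propositions~\ref{prop:kappa}, \ref{prop:Theta}]
The functor $\kappa$ is monoidal, and $\kappa(\Theta_s)\simeq\hS\otimes_{\hS^s}\hS$.
\end{thm}

The second assertion needs no calculation.
Translation onto a wall takes a Verma module to a Verma module, so $\kappa$ turns it into restriction from $\hS$ to $\hS^s$.
Translation out of the wall is then determined by adjunction.

\subsection{Lifting homomorphisms}
For a word $\ux$ in the affine simple reflections, let $\Theta_{\ux}$ be the corresponding product of the $\Theta_s$.

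\begin{thm}[Theorem~\ref{thm:hom}]
The map $\Hom(\Theta_{\ux},\Theta_{\uy})\to\Hom(\kappa(\Theta_{\ux}),\kappa(\Theta_{\uy}))$ is injective.
It is bijective if the letters of $\ux$ and $\uy$ generate a finite group.
\end{thm}

Injectivity settles (1), because the relations hold for Soergel bimodules, and bijectivity settles (2).
For the proof we view homomorphisms as singular vectors.
A look at leading terms shows that $\V$ kills no nonzero singular vector, over any ring of coefficients (Lemma~\ref{lem:key}).
Over $\hS$, this is the injectivity.
Surjectivity is easy over the fraction field of $\hS$, and the same lemma over $\hS/(c)$ removes a denominator $c$.

\subsection{Relation with earlier work}
The closest work is \cite{BR22}.
The plan of mapping $\D$ to completed Harish-Chandra bimodules is theirs, as is the idea that these bimodules are controlled by a Kostant section.
Our Corollary~\ref{cor:functor} is a form of their Theorem~6.3.
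They restrict to a Kostant section in the spectrum of the Frobenius center, split an Azumaya algebra there, and realize the Hecke category in representations of the universal centralizer.
To identify the wall-crossing bimodules they use differential operators on the flag variety and a conjugation in the extended affine Weyl group.
The proof below needs none of these constructions, and it treats all affine simple reflections alike.
It does not use the results of \cite{AJS94} or \cite{Abe19}, nor any reduction to rank one.
The standard facts that it does use are listed in \ref{subsec:facts}.
We do not recover the combinatorial description of projective modules in \cite{Abe19}, nor the finer results on Harish-Chandra bimodules in \cite{Los23}.
A quantum analogue of the latter is in \cite{Vu26}.

The tools are borrowed from characteristic zero.
The passage from Harish-Chandra bimodules to bimodules over the center is due to Soergel~\cite{Soe92}, and the use of Whittaker functors for Soergel's functor to Backelin~\cite{Bac97}.
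The functor $\kappa$ and its monoidality come from \cite{Kos78,BF08,Gin09}.
Lemma~\ref{lem:Y} is proved by the method of Gan-Ginzburg~\cite{GG02}, with group invariants in place of Lie algebra invariants as in Goodwin-Topley~\cite{GT19}.
Evaluating projective functors on a Verma module is the method of Bernstein-Gelfand~\cite{BG80}, and the spaces of singular vectors we use were studied by Ginzburg-Riche~\cite{GR15}.
Detecting an equivariant polynomial map at a regular nilpotent element is an idea of Kostant~\cite{Kos63}.

\section{Harish-Chandra bimodules}
\subsection{Notation}\label{subsec:notation}
Let $X$ be the character group of $T$, $\Delta$ the root system and $\Wf$ the Weyl group.
Fix a Borel subgroup $B^+\supset T$ with set of roots $\Delta^+$, and let $N^-$ be the unipotent radical of the opposite Borel subgroup.
We write $\fg=\fn^-\oplus\ft\oplus\fn^+$ for the Lie algebra of $G$ and $\fb^+=\ft\oplus\fn^+$.
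Put $U=U(\fg)$ and $S=\Sym(\ft)$, and let $\hS$ be the completion of $S$ at the ideal generated by $\ft$.

The group $W_\aff=\Wf\ltimes\Z\Delta$ acts on $\ft$, $S$ and $\hS$ through $\Wf$.
It acts on $X$ by $w\cdot_p\nu=pw((\nu+\rho)/p)-\rho$, where $2\rho$ is the sum of the positive roots.
The fundamental alcove is defined by $0<\langle\nu+\rho,\alpha^\vee\rangle<p$ for $\alpha\in\Delta^+$, and $S_\aff$ is the set of reflections in its walls.
For $\nu\in X$, let $\Rep_\nu(G_1T)$ be the category of finite-dimensional $G_1T$-modules whose composition factors have highest weights in $W_\aff\cdot_p\nu$, and let $\pr_\nu$ be the projection to it.
We use the same notation for $G$.

We may and do assume that $G$ is the product of a simply connected semisimple group and a torus.
Indeed, since $p>h$, any $G$ has a central cover of this form whose degree is prime to $p$.
Passing to the cover changes neither $\ft$ nor the categories $\Rep_\nu$, whose objects have all their weights in $\nu+\Z\Delta$.
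The assumption $p>h$ also implies that $p$ is very good, that $\Wf$ acts faithfully on $\ft$, and that
\begin{equation}\label{eq:torsion}
pX\cap\Z\Delta=p\Z\Delta.
\end{equation}
A finite subgroup of $W_\aff$ embeds in $\Wf$, so it too acts faithfully on $\ft$.

Fix $\lambda\in X$ in the fundamental alcove. The principal block is the case $\lambda=0$.
For $s\in S_\aff$, fix $\mu_s\in X$ in the closure of the alcove with stabilizer $\{1,s\}$ \cite[II.6.3]{Jan03}, and let $V_s$ be the simple $G$-module with extremal weight $\mu_s-\lambda$.
The wall-crossing functor on $\Rep_\lambda$ is
\[
\theta_s(M)=\pr_\lambda(V_s^*\otimes\pr_{\mu_s}(V_s\otimes M)).
\]

\subsection{Standard facts}\label{subsec:facts}
Fix $\chi\in\fg^*$ which is nonzero on $\fg_{-\alpha}$ for each simple root $\alpha$, and zero on $\ft$ and on all other root spaces.
Its restriction to $\fn^-$ is a character fixed by $N^-$.
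We use the following five facts.

\begin{enumerate}
\item[(F1)] \emph{The Harish-Chandra isomorphism} \cite[\S9]{Jan98}, \cite[3.1.5]{BMR08}.
Put $Z=U^G$ and define $\gamma\colon Z\to S$ by $z-\gamma(z)\in U\fn^+$.
Then $\gamma$ is an isomorphism onto the invariants for the dot action of $\Wf$.
For the PBW filtration we have $\gr Z=\Sym(\fg)^G$.

\item[(F2)] \emph{Kostant's theorem} \cite[Proposition~3.2.1, Theorem~3.2.2]{Ric17}.
Put $\Upsilon=\chi+(\fg/\fn^-)^*$.
There is an affine subspace $\Sigma\subset\Upsilon$ such that the action map $N^-\times\Sigma\to\Upsilon$ is an isomorphism, and restriction gives $\Sym(\fg)^G\simeq\K[\Upsilon]^{N^-}$.
Moreover, the orbit $B^+\chi$ is dense in $(\fg/\fb^+)^*$, since the orbit map has surjective differential \cite[proof of Lemma~3.1.3]{Ric17}.
(We have transported these statements by an invariant isomorphism $\fg\simeq\fg^*$.)

\item[(F3)] \emph{Induction of the universal Verma module} \cite[Proposition~3.4.1 and its proof]{BMR08}.
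The map $u\otimes f\mapsto uf+U\fn^+$ induces an isomorphism
\[
U\otimes_ZS\xrightarrow{\sim}\Ind_{B^+}^G(U/U\fn^+),
\]
where the groups act by conjugation on $U$ and trivially on $S$.
(This is the filtered form of the fact that the ring of functions on the Grothendieck resolution is $\Sym(\fg)\otimes_{\Sym(\fg)^G}S$.)

\item[(F4)] \emph{Weights in translation functors} \cite[II.7.7]{Jan03}.
Let $\nu,\nu'\in X$ lie in the closed fundamental alcove, let $V$ be the simple module with extremal weight $\nu'-\nu$, and let $w\in W_\aff$.
As $\eta$ runs through the weights of $V$ with multiplicity, the sums $w\cdot_p\nu+\eta$ lying in $W_\aff\cdot_p\nu'$ are the elements of $w\Stab_{W_\aff}(\nu)\cdot_p\nu'$, each occurring once.

\item[(F5)] \emph{The Hecke category} \cite[\S5]{EW16}, \cite{Abe20}.
Let $\DBS$ be the diagrammatic category of $(W_\aff,S_\aff)$ with polynomial ring $S$.
Its objects $B_{\ux}$ are indexed by words $\ux$ in $S_\aff$.
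As a $\K$-linear monoidal category it is generated by polynomials, dots, trivalent vertices, and the $2m$-valent vertices attached to pairs $s\ne t$ with $st$ of finite order $m$.
There is a $\K$-linear monoidal functor from $\DBS$ to $S$-bimodules with $B_s\mapsto S\otimes_{S^s}S$.
\end{enumerate}
The category $\D$ is obtained from $\DBS$ by adjoining grading shifts, direct sums and direct summands.
It is equivalent to the category $\mathcal{S}\mathrm{Bimod}$ used in \cite{Abe19}; see \cite{Abe21,Abe20}.

\subsection{Completion}
Let $Z_0\subset Z$ be the ring of $G$-invariants in the subalgebra generated by the elements $x^p-x^{[p]}$, $x\in\fg$.
It is a Frobenius twist of $\Sym(\fg)^G$, and $\gr Z_0$ contains the $p$-th power of every element of $\gr Z$.
Hence $Z_0$ is noetherian and $Z$ is finite over it.
Let $\hZ_0$ be the completion of $Z_0$ at the annihilator of the trivial module, and put
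\[
\hZ=Z\otimes_{Z_0}\hZ_0,\qquad \hU=U\otimes_{Z_0}\hZ_0.
\]
Thus $\hZ$ is the product of the completions of $Z$ at the finitely many maximal ideals lying over this annihilator.

For $\nu\in X$, define $\tau_\nu\colon S\to\hS$ by $H\mapsto H+\nu(H)$ for $H\in\ft$, and put $\gamma_\nu=\tau_\nu\circ\gamma$.
Since $\tau_\nu$ fixes $H^p-H^{[p]}$, the restriction of $\gamma_\nu$ to $Z_0$ does not depend on $\nu$.
So $\gamma_\nu$ extends by continuity to $\hZ\to\hS$, and factors through a local factor $\hZ\epsilon_\nu$, where $\epsilon_\nu$ is a primitive idempotent.
By (F1),
\begin{equation}\label{eq:twist}
\gamma_{w\cdot_p\nu}=w\circ\gamma_\nu\qquad(w\in W_\aff),
\end{equation}
and $\epsilon_\nu=\epsilon_{\nu'}$ if and only if $\nu'\in\Wf\cdot_p\nu+pX$.
With \eqref{eq:torsion} this gives
\begin{equation}\label{eq:linkage}
\epsilon_\nu=\epsilon_{\nu'}\iff\nu'\in W_\aff\cdot_p\nu\qquad\text{for $\nu'\in\nu+\Z\Delta$}.
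\end{equation}
Likewise, the stabilizer of $\nu+pX$ in $\Wf$ is the image of $\Stab_{W_\aff}(\nu)$.
Completing the isomorphism in (F1), we see that $\gamma_\nu$ identifies $\hZ\epsilon_\nu$ with the invariants of this stabilizer in $\hS$.
From now on we use $\gamma_\lambda$ and $\gamma_{\mu_s}$ to identify
\[
\hZ\epsilon_\lambda=\hS,\qquad\hZ\epsilon_{\mu_s}=\hS^s.
\]

\subsection{The categories}
Let $V$ be a finite-dimensional $G$-module and $M$ a $\hU$-module.
The elements $x^p-x^{[p]}$ are primitive and kill $V$, so $Z_0$ acts on $V\otimes M$ through the second factor.
Hence $V\otimes M$ is a $\hU$-module.
In particular $V\otimes\hU$ is a $\hU$-bimodule, with right action on the second factor.
The group $G$ acts on it diagonally, and the differential of this action is $q\mapsto xq-qx$ for $x\in\fg$.

Let $\HC$ be the category of direct summands of the equivariant bimodules $V\otimes\hU$.
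Its morphisms are the $G$-equivariant bimodule homomorphisms.
We write $P*M=P\otimes_{\hU}M$.
Since $(V\otimes\hU)*M=V\otimes M$, the category $\HC$ is monoidal and each functor $P*(-)$ is exact.
The objects with $P=\epsilon_\lambda P\epsilon_\lambda$ form a monoidal category $\HC_\lambda$ with unit $\mathbf{1}=\hU\epsilon_\lambda=U\otimes_Z\hS$.

For $s\in S_\aff$, put
\[
P_s=\epsilon_{\mu_s}(V_s\otimes\hU)\epsilon_\lambda,\qquad
P'_s=\epsilon_\lambda(V_s^*\otimes\hU)\epsilon_{\mu_s},\qquad
\Theta_s=P'_s*P_s.
\]
The evaluation and coevaluation maps of $V_s$, cut by the idempotents, make $P'_s$ both a left and a right dual of $P_s$.
Therefore $\Theta_s$ is self-dual in $\HC_\lambda$.
For a word $\ux=(s_1,\dots,s_l)$, put $\Theta_{\ux}=\Theta_{s_1}*\dots*\Theta_{s_l}$.
The empty word gives $\mathbf{1}$.

\subsection{Verma modules}
For a commutative $\hS$-algebra $C$ and $\nu\in X$, put
\[
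M_C(\nu)=(U/U\fn^+)\otimes_{S,\tau_\nu}C,\qquad v_\nu=1\otimes1.
\]
This is a $(\hU,C)$-bimodule on which $\hZ$ acts through $\gamma_\nu$.
It is freely generated by $v_\nu$ over $U(\fn^-)\otimes C$.
We let $B^+$ act by $b(uv_\nu c)=\nu(b)\Ad(b)(u)v_\nu c$.
For $P\in\HC$, the module $P*M_C(\nu)$ has a diagonal action of $B^+$.
It is a direct summand of some $V\otimes M_C(\nu)$, so it is projective over $C$.
Weights always refer to the action of $T$, and in the next lemma all maps respect $\hU$, $C$ and $B^+$.

\begin{lem}\label{lem:flag}
We have the following.
\begin{enumerate}
\item $P_s*M_C(\lambda)\simeq M_C(\mu_s)$.
\item The module $\Theta_{\ux}*M_C(\lambda)$ has a finite filtration with subquotients of the form $M_C(w\cdot_p\lambda)$, where $w$ lies in the group generated by the letters of $\ux$.
\end{enumerate}
\end{lem}
\begin{proof}
By the tensor identity, a $B^+$-stable flag in $V$ gives a filtration of $V\otimes M_C(\nu)$ with subquotients $M_C(\nu+\eta)$, where $\eta$ runs through the weights of $V$.
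Apply the idempotents and use \eqref{eq:linkage} and (F4).
We find that $P_s*M_C(w\cdot_p\lambda)\simeq M_C(w\cdot_p\mu_s)$, and that $P'_s*M_C(w\cdot_p\mu_s)$ has a filtration with the two subquotients $M_C(w\cdot_p\lambda)$ and $M_C(ws\cdot_p\lambda)$.
Both claims follow.
\end{proof}

\subsection{The functor $\kappa$}
For a left $\fn^-$-module $M$, put
\[
\V(M)=M\Big/\sum_{f\in\fn^-}(f-\chi(f))M,
\]
and write $[m]$ for the class of $m\in M$.
If $M$ is a $\hU$-module, then $\V(M)$ is a $\hZ$-module.
For $P\in\HC$, the group $N^-$ acts on $\V(P)$, and we obtain a $\hZ$-bimodule
\[
\kappa(P)=\V(P)^{N^-}.
\]

\begin{lem}\label{lem:Y}
We have $\hZ\xrightarrow{\sim}\V(\hU)^{N^-}$ and $H^1(N^-,\V(\hU))=0$.
\end{lem}
\begin{proof}
Put $Y=\V(U)$.
As $\hZ_0$ is flat over $Z_0$, it is enough to prove that the augmented Hochschild complex
\begin{equation}\label{eq:complex}
0\to Z\to Y\to Y\otimes\K[N^-]\to Y\otimes\K[N^-]^{\otimes2}\to\cdots
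\end{equation}
is exact.

Give $U$ the Kazhdan filtration, in which $\ft$ has degree $1$ and $\fg_\alpha$ has degree $1+\hgt(\alpha)$, where $\hgt$ is the height.
On $Z$ it agrees with the PBW filtration, because $Z$ has weight zero.
The root vectors on which $\chi$ is nonzero have degree $0$.
Hence, by the PBW theorem, $Y\simeq U(\fb^+)$ as a filtered space and $\gr Y=\K[\Upsilon]$.
Grade $\K[N^-]$ by the heights of its weights under conjugation by $T$; these heights are nonnegative.
The comultiplication of $\K[N^-]$ and the coaction $\fg\to\fg\otimes\K[N^-]$ are $T$-equivariant, so they are homogeneous.

Thus \eqref{eq:complex} is a filtered complex, and its filtration is exhaustive and zero in negative degrees.
By (F1), the associated graded complex is
\[
0\to\Sym(\fg)^G\to\K[\Upsilon]\to\K[\Upsilon]\otimes\K[N^-]\to\cdots.
\]
This is exact by (F2), since $\K[\Upsilon]\simeq\K[N^-]\otimes\K[\Sigma]$ is an injective $N^-$-module with invariants $\Sym(\fg)^G$.
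Hence \eqref{eq:complex} is exact.
\end{proof}

\begin{prop}\label{prop:kappa}
Let $P\in\HC$.
Then $\kappa(P)$ is projective as a right $\hZ$-module, and for every $\hU$-module $M$ the map
\begin{equation}\label{eq:kappa}
\kappa(P)\otimes_{\hZ}\V(M)\to\V(P*M),\qquad[q]\otimes[m]\mapsto[q\otimes m]
\end{equation}
is an isomorphism.
The functor $\kappa$ from $\HC$ to $\hZ$-bimodules is monoidal.
\end{prop}
\begin{proof}
Differentiating the invariance of $y\in\kappa(P)$ gives $yf=\chi(f)y$ for $f\in\fn^-$.
Since $\V(P*M)=\V(P)\otimes_{\hU}M$, it follows that \eqref{eq:kappa} is well defined.
It is obtained from the map for $M=\hU$ by applying $(-)\otimes_{\hU}M$.
So for the first two claims we may assume that $M=\hU$ and $P=E\otimes\hU$.

In this form the claims make sense for any finite-dimensional $N^-$-module $E$, and we prove them by induction on $\dim E$.
If $E\ne0$, there is an exact sequence of $N^-$-modules $0\to\K\to E\to E'\to0$.
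After tensoring with $U$ it splits over $U(\fn^-)$, because $E'\otimes U$ is a free $U(\fn^-)$-module.
Applying $\V$ and then $(-)\otimes_{Z_0}\hZ_0$, we get an exact sequence
\[
0\to\V(\hU)\to\V(E\otimes\hU)\to\V(E'\otimes\hU)\to0.
\]
By Lemma~\ref{lem:Y}, its invariants form an exact sequence
\[
0\to\hZ\to\kappa(E\otimes\hU)\to\kappa(E'\otimes\hU)\to0.
\]
By induction the last term is projective.
So this sequence splits and its middle term is projective.
Tensor it with $\V(\hU)$ over $\hZ$ and compare with the preceding sequence.
The five lemma shows that \eqref{eq:kappa} is an isomorphism.

Finally, take $M=P'\in\HC$ in \eqref{eq:kappa} and pass to $N^-$-invariants.
Since $\kappa(P)$ is projective, we get $\kappa(P)\otimes_{\hZ}\kappa(P')\xrightarrow{\sim}\kappa(P*P')$.
The formula in \eqref{eq:kappa} shows that these isomorphisms are associative and compatible with $\kappa(\hU)=\hZ$.
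\end{proof}

In particular, $\kappa$ is a monoidal functor from $\HC_\lambda$ to $\hS$-bimodules.
Since $\V(M_C(\nu))=C$, for $P=P\epsilon_\lambda$ the proposition gives an isomorphism of $(\hZ,C)$-bimodules
\begin{equation}\label{eq:Verma}
\kappa(P)\otimes_{\hS}C\xrightarrow{\sim}\V(P*M_C(\lambda)),\qquad[q]\otimes c\mapsto[q\otimes v_\lambda c].
\end{equation}

\begin{prop}\label{prop:Theta}
For each $s\in S_\aff$ we have $\kappa(\Theta_s)\simeq\hS\otimes_{\hS^s}\hS$.
\end{prop}
\begin{proof}
By \eqref{eq:Verma} and Lemma~\ref{lem:flag}~(1), $\kappa(P_s)\simeq\V(M_{\hS}(\mu_s))=\hS$ as an $(\hS^s,\hS)$-bimodule.
So $\kappa(P_s)\otimes_{\hS}(-)$ is the restriction from $\hS$-modules to $\hS^s$-modules.
A monoidal functor preserves duals.
Hence $\kappa(P'_s)\otimes_{\hS^s}(-)$ is left adjoint to this restriction, that is, $\kappa(P'_s)\simeq\hS$ as an $(\hS,\hS^s)$-bimodule.
Now use $\kappa(\Theta_s)\simeq\kappa(P'_s)\otimes_{\hS^s}\kappa(P_s)$.
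\end{proof}

\section{The Hecke action}
\subsection{Singular vectors}
In this subsection $P\in\HC$ satisfies $P=P\epsilon_\lambda$.
We call $u\in P*M_C(\lambda)$ \emph{singular} if $bu=\lambda(b)u$ for all $b\in B^+$.
It is important that the condition involves the group and not only its Lie algebra.

\begin{lem}\label{lem:singular}
The map $q\mapsto q\otimes v_\lambda$ is a bijection from $P^G$ onto the set of singular vectors in $P*M_{\hS}(\lambda)$.
\end{lem}
\begin{proof}
The statement passes to direct summands, so we may assume that $P=(E\otimes\hU)\epsilon_\lambda=E\otimes U\otimes_Z\hS$ for a finite-dimensional $G$-module $E$.
By (F3) and Frobenius reciprocity,
\[
(E\otimes U\otimes_ZS)^G\xrightarrow{\sim}(E\otimes U/U\fn^+)^{B^+}.
\]
Extend scalars along $\tau_\lambda\colon S\to\hS$.
This commutes with taking invariants because $\tau_\lambda$ is flat, and it gives the lemma.
\end{proof}

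\begin{lem}\label{lem:key}
Let $C$ be any commutative $\hS$-algebra.
If $u\in P*M_C(\lambda)$ is singular and nonzero, then its class $[u]\in\V(P*M_C(\lambda))$ is nonzero.
\end{lem}
\begin{proof}
Again we may assume that $P*M_C(\lambda)=E\otimes M_C(\lambda)$.
The PBW filtration of $M_C(\lambda)$ is $B^+$-stable, and its $d$-th graded piece is $\Sym^d(\fg/\fb^+)\otimes C$ twisted by $\lambda$.
Let $d$ be the degree of $u$.
The leading term of $u$ is a nonzero $B^+$-equivariant polynomial map
\[
\sigma\colon(\fg/\fb^+)^*\to E\otimes C.
\]
Since $B^+\chi$ is dense by (F2), we have $\sigma(\chi)\ne0$.
We show that $\sigma(\chi)$ is a component of $[u]$.

By the tensor identity, $E\otimes M_C(\lambda)\simeq U(\fn^-)\otimes(E\otimes v_\lambda C)$ as a $U(\fn^-)$-module.
So we can identify $\V(E\otimes M_C(\lambda))$ with $E\otimes C$.
As $u$ has weight $\lambda$, it is a sum of terms
\[
e\otimes f_1\cdots f_mv_\lambda c,\qquad m\le d,\quad f_i\in\fg_{-\beta_i},\quad e\in E_{\beta_1+\dots+\beta_m},\quad c\in C,
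\]
with $\beta_i\in\Delta^+$.
For $f\in\fn^-$ and $v\in M_C(\lambda)$ we have $[e\otimes fv]=[(\chi(f)-f)e\otimes v]$.
Hence the class of the term above is
\[
(\chi(f_m)-f_m)\cdots(\chi(f_1)-f_1)e\otimes c.
\]
Expand the product, and consider the summand in which $\chi(f_i)$ is chosen exactly for $i$ in a subset $J\subset\{1,\dots,m\}$.
It vanishes unless $\beta_i$ is simple for all $i\in J$.
In that case its weight $\sum_{i\in J}\beta_i$ has height $\#J$.
Thus height $d$ arises only when $m=d$ and $J=\{1,\dots,d\}$.
The component of $[u]$ of height $d$ is therefore the sum of $\chi(f_1)\cdots\chi(f_d)\,e\otimes c$ over the terms with $m=d$.
This sum is $\sigma(\chi)$.
\end{proof}

\subsection{Lifting homomorphisms}
\begin{thm}\label{thm:hom}
Let $\ux,\uy$ be words in $S_\aff$.
The map
\[
\kappa\colon\Hom_{\HC}(\Theta_{\ux},\Theta_{\uy})\to\Hom_{\hS\text{-}\hS}(\kappa(\Theta_{\ux}),\kappa(\Theta_{\uy}))
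\]
is injective.
It is bijective if the group $W'$ generated by the letters of $\ux$ and $\uy$ is finite.
\end{thm}
\begin{proof}
Each $\Theta_s$ is self-dual and $\kappa$ is monoidal.
So we can move the letters of $\ux$ to $\uy$, compatibly on both sides, and assume that $\ux$ is empty.
Put $P=\Theta_{\uy}$ and $L=P*M_{\hS}(\lambda)$.

An element of $P^G$ commutes with $\fg$ and with $\hZ_0$, so $\Hom_{\HC}(\mathbf{1},P)=P^G$.
By Lemma~\ref{lem:singular} and \eqref{eq:Verma}, the map of the theorem becomes
\[
\{u\in L\mid\text{$u$ is singular}\}\to\{y\in\V(L)\mid\text{$ay=ya$ for all $a\in\hS$}\},\qquad u\mapsto[u].
\]
Here $\hS$ acts on the left as $\hZ\epsilon_\lambda$ and on the right as the ring of coefficients.
This map is injective by Lemma~\ref{lem:key}.

Assume that $W'$ is finite and let $y$ be an element of the target.
Let $Q$ be the fraction field of $\hS$ and put $L_Q=L\otimes_{\hS}Q=P*M_Q(\lambda)$.
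Both $L$ and $\V(L)\simeq\kappa(P)$ are projective right $\hS$-modules, so $L\subset L_Q$ and $\V(L)\subset\V(L_Q)$.

We first lift $y$ to $L_Q$.
Since $W'$ acts faithfully on $\ft$ and $\K$ is infinite, some $a\in\ft$ has trivial stabilizer in $W'$.
By Lemma~\ref{lem:flag}~(2), $L_Q$ is filtered by modules $M_Q(w\cdot_p\lambda)$ with $w\in W'$.
On such a module, left multiplication by $a$ is the scalar $w(a)\in Q$, by \eqref{eq:twist}.
Let $L'\subset L_Q$ be the generalized eigenspace of this operator for the eigenvalue $a$.
It is a direct summand, stable under $\hU$ and $B^+$, and it is filtered by copies of $M_Q(\lambda)$.
Consequently no weight of $L'$ is higher than $\lambda$, so the weight space $L'_\lambda$ consists of singular vectors.
Moreover $L'=U(\fn^-)L'_\lambda$, so $L'_\lambda\to\V(L')$ is surjective.
The equation $ay=ya$ implies that $y\in\V(L')$.
Hence $y=[u]$ for some singular $u\in L_Q$.

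It remains to prove that $u\in L$.
Choose a nonzero $c\in\hS$ with $uc\in L$.
The image of $uc$ in $L/Lc=P*M_{\hS/(c)}(\lambda)$ is singular.
Its class in $\V(L/Lc)=\V(L)/\V(L)c$ is the image of $yc$, which is zero.
By Lemma~\ref{lem:key} we get $uc\in Lc$, and therefore $u\in L$.
\end{proof}

\begin{cor}\label{cor:functor}
There is a $\K$-linear monoidal functor $\D\to\HC_\lambda$ which forgets grading shifts and sends $B_s$ to $\Theta_s$ for each $s\in S_\aff$.
The same holds for $\D$ with the order of its tensor product reversed.
\end{cor}
\begin{proof}
On the bimodules $S\otimes_{S^{s_1}}\cdots\otimes_{S^{s_l}}S$, the left and right actions of $S^{\Wf}$ agree.
Extending scalars from $S^{\Wf}$ to its completion in (F5), we get a monoidal functor $F$ from $\DBS$ to $\hS$-bimodules with $F(B_s)=\hS\otimes_{\hS^s}\hS$.
Fix isomorphisms $F(B_s)\simeq\kappa(\Theta_s)$ as in Proposition~\ref{prop:Theta}.
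Their tensor products identify $F(B_{\ux})$ with $\kappa(\Theta_{\ux})$ for every word $\ux$.

Say that a morphism $\varphi\colon B_{\ux}\to B_{\uy}$ \emph{lifts} if $F(\varphi)=\kappa(\widetilde{\varphi})$ for some $\widetilde{\varphi}\colon\Theta_{\ux}\to\Theta_{\uy}$.
By Theorem~\ref{thm:hom}, $\widetilde{\varphi}$ is unique if it exists.
Since $F$ and $\kappa$ are linear monoidal functors, the morphisms that lift include the identities and are closed under linear combinations, compositions and tensor products.
By uniqueness, $\varphi\mapsto\widetilde{\varphi}$ respects these operations.
For each generator listed in (F5), the letters of its source and target generate a finite group.
So it lifts, by Theorem~\ref{thm:hom}.
Hence every morphism lifts, and we have a monoidal functor $\DBS\to\HC_\lambda$.
It extends to $\D$ because $\HC_\lambda$ is additive and idempotent complete.

Exchanging the two sides of an $\hS$-bimodule reverses tensor products and preserves $\hS\otimes_{\hS^s}\hS$.
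Composing $F$ with this exchange and repeating the argument gives the last assertion.
\end{proof}

\subsection{Representation theory}
We can now prove the main theorem.
Theorem~\ref{thm:intro} is the case $\lambda=0$.

\begin{thm}\label{thm:main}
The category $\D$ acts on $\Rep_\lambda(G_1T)$ and on $\Rep_\lambda(G)$, with $B_s$ acting by a functor isomorphic to $\theta_s$ for each $s\in S_\aff$.
The action may be taken to be a left action or a right action.
\end{thm}
\begin{proof}
A $G_1T$-module $M$ is a restricted $\fg$-module with a compatible action of $T$.
The ring $Z_0$ acts on it by the same character as on the trivial module, so $M$ is a $\hU$-module.
For $P\in\HC$, let $T$ act diagonally on $P*M$.
A morphism $P\to P'$ in $\HC$ induces a map $P*M\to P'*M$ commuting with $\fg$ and $T$.
In particular, if $P$ is a direct summand of $V\otimes\hU$, then $P*M$ is a direct summand of the $G_1T$-module $V\otimes M$.
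Hence $\HC$ acts on the category of finite-dimensional $G_1T$-modules.

The idempotent $\epsilon_{\nu'}$ acts as the identity on the simple module of highest weight $\nu'$.
So \eqref{eq:linkage} gives $\epsilon_\nu M=\pr_\nu M$ whenever the weights of $M$ lie in $\nu+\Z\Delta$.
For $M\in\Rep_\lambda(G_1T)$ we therefore have, naturally in $M$,
\[
\mathbf{1}*M\simeq M,\qquad
\Theta_s*M\simeq\epsilon_\lambda(V_s^*\otimes\epsilon_{\mu_s}(V_s\otimes M))=\theta_s(M).
\]
It follows that direct summands of direct sums of the $\Theta_{\ux}$ preserve $\Rep_\lambda(G_1T)$.
The two functors of Corollary~\ref{cor:functor} now give the left action and the right action.
For $\Rep_\lambda(G)$, use the diagonal action of $G$ in place of that of $T$.
\end{proof}

\end{document}
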